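# Zeta functions of context-free shifts beyond the sofic-Dyck class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krieger and Matsumoto computed the zeta functions of Markov-Dyck shifts, and Béal, Blockelet and Dima extended their result to sofic-Dyck shifts. We prove a determinant formula and ℕ-algebraicity for a strictly larger class, which contains every subshift whose language is an operator precedence language. We prove algebraicity for a still larger class, which contains the shifts defined by finite confluent monadic rewriting systems. Both inclusions are strict up to topological conjugacy. Algebraicity fails for deterministic context-free shifts, where it is undecidable. For every context-free shift, however, the zeta function determines the entropy.

## 1. Introduction

For a subshift $X\subset\Sigma^{\mathbb Z}$, let $\mathcal L(X)$ be its language, $h(X)$ its entropy, and $\Pi_n(X)$ the number of points of period $n$. Put
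$$\zeta_X(z)=\exp\sum_{n\ge1}\Pi_n(X)\frac{z^n}{n},\qquad \operatorname{Per}(X)=\{w\in\Sigma^+:\ \cdots www\cdots\in X\}.$$
Then $z\zeta_X'/\zeta_X$ is the generating function of $\operatorname{Per}(X)$. The Euler product over periodic orbits shows that $\zeta_X\in\mathbb Z[[z]]$.

### Previous results

Keller [Ke] computed the zeta functions of the Dyck shifts. For the Markov-Dyck shift $D_G$ of a graph with adjacency matrix $A_G$, Krieger and Matsumoto [KM, Theorem 2.3] proved
$$\zeta_{D_G}(z)^{-1}=\det(I-D-zA_G)\,\det\bigl(I-z(I-D)^{-1}A_G\bigr),\tag{1}$$
where $D=\operatorname{diag}(g_v)$ and $g_u=z^2\sum_vA_G(u,v)/(1-g_v)$. They also showed that $h(D_G)$ is the growth rate of the periodic points [KM, Proposition 3.1]. Related families are treated in [IK] and [Ma].

The most general extension of (1) that I know concerns *sofic-Dyck shifts*, the subshifts whose language is visibly pushdown. Béal, Blockelet and Dima [BBD] gave a formula for their zeta functions. Béal and Dima [BD] proved that these functions are ℕ-algebraic, that is, given by proper polynomial systems with coefficients in ℕ. In a sofic-Dyck shift each letter has a fixed role: it pushes one stack symbol, pops one, or does neither. Béal and Heller [BH1, BH2] treat two other families, with weighted brackets and with several stacks; I make no claim about those.

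### Definitions

Let $S$ be a semigroup with zero and $\varphi:\Sigma^+\to S$ a morphism. Let $X_\varphi$ be the subshift of sequences all of whose factors have nonzero image. Finite semigroups give the sofic shifts [We], and graph inverse semigroups give the Markov-Dyck shifts.

Let $\Gamma$ be a finite generating set of $S$, and write $[w]\in S$ for the product of a word $w\in\Gamma^+$. Given $k\ge2$, call a word *reduced* if it has no factor $u$ with $2\le|u|\le k$ and $[u]\in\Gamma$.

* $(S,\Gamma)$ is **monadic** if, for some $k$, the reduced words with nonzero product form a regular language. A subshift is *monadic* if it is conjugate to $X_\varphi$ for some morphism $\varphi$ into such an $S$.
* $(S,\Gamma)$ is **split** if $\Gamma=A\sqcup B$, where $AB\subset\Gamma$ in $S$ and the words of $B^*A^*$ with nonzero product form a regular language. A subshift is *split* if it is conjugate to $X_\varphi$ for such a pair, with $\varphi(\Sigma)\subset\Gamma$.

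Reduced representatives need not be unique. Split implies monadic, because for $k=2$ the reduced words form a regular subset of $B^*A^*$. When $\varphi(\Sigma)\subset\Gamma$, let $n_c$ be the number of letters of $\Sigma$ with image $c$.

### New results

**Theorem A.** *Let $(S,\Gamma)$ be monadic and let $\varphi:\Sigma^+\to S$ be any morphism. Then $\operatorname{Per}(X_\varphi)$ is an unambiguous context-free language, and $\zeta_{X_\varphi}$ is algebraic over $\mathbb Q(z)$. If $\varphi(\Sigma)\subset\Gamma$, then $z\zeta'/\zeta$ is given by the explicit system (2)–(6) below.*

For a split pair and $C\in\{A,B\}$, the words over $C$ with nonzero product form a regular language closed under taking factors. Choose a finite right-resolving labelled graph whose path labels are exactly these words, for example the trim minimal automaton. For $c\in C$, let $\mu(c)$ be the 0–1 matrix of the edges labelled $c$, and let $\Lambda^j\mu(c)$ be its $j$-th exterior power.

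**Theorem B.** *Let $(S,\Gamma)$ be split and $\varphi(\Sigma)\subset\Gamma$. Let $(g_c)_{c\in\Gamma}$ be the unique power series without constant term satisfying*
$$g_c=n_cz+\sum_{a\in A,\ b\in B,\ ab=c}g_ag_b .$$
*Then*
$$\zeta_{X_\varphi}(z)=\prod_{C\in\{A,B\}}\ \prod_{j\ge1}\det\Bigl(I-\sum_{c\in C}g_c(z)\,\Lambda^j\mu(c)\Bigr)^{(-1)^j}.$$
*The product is finite, and $\zeta_{X_\varphi}$ is ℕ-algebraic.*

Formula (1) is a special case. The next theorem compares these classes with the known ones. The *operator precedence languages* of Floyd [Fl] are a standard enlargement of the visibly pushdown languages; see [HKMS] for an overview.

**Theorem C.**

1. *Every subshift whose language is an operator precedence language is split. In particular, every sofic-Dyck shift is split.*
2. *Let a monoid $N$ be presented by a finite confluent monadic rewriting system, and let $J$ be a nonempty ideal whose normal forms form a regular language. Then every morphism $\Sigma^+\to N/J$ defines a monadic shift.*
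3. *Some subshift with an operator precedence language is not conjugate to any sofic-Dyck shift.*
4. *Some shift as in part 2 is not split.*

Sofic-Dyck shifts have deterministic context-free languages, so it is natural to ask whether this property alone gives algebraicity. It does not.

**Theorem D.** *There is a mixing subshift with a deterministic context-free language whose zeta function is transcendental, and even satisfies no algebraic differential equation. Given a deterministic pushdown automaton for the language of a mixing subshift, it is undecidable whether the zeta function is algebraic.*

The entropy statement of [KM] does extend to all context-free shifts, with no assumption of determinism or irreducibility.

**Theorem E.** *Let $L$ be an infinite context-free language closed under taking factors, and let $X$ consist of the sequences with all factors in $L$. Then for some $p\ge1$,*
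$$h(X)=\lim_{n\to\infty}\frac1{pn}\log\Pi_{pn}(X),$$
*and $\zeta_X$ has radius of convergence $e^{-h(X)}$.*

I do not know whether the zeta functions in Theorem A are always ℕ-algebraic.

### Results used

* **(R1)** Deterministic context-free languages are unambiguous [HU]. Unambiguous context-free languages are closed under inverse morphisms [GU] and have algebraic generating functions [CS].
* **(R2)** If $F\in1+z\mathbb Z[[z]]$ and $zF'/F$ is algebraic, then $F$ is algebraic [KR, Theorem 4.4]. This rests on work of the Chudnovskys, André and Bost. Its use for zeta functions is due to Kontsevich; see [KR].
* **(R3)** For a sofic shift $X$, the series $\exp\sum_{w\in\operatorname{Per}(X)}x^w/|w|$ is ℕ-rational [Re]. Here $x^w$ is the product of commuting variables attached to the letters of $w$.

Throughout, put $f(s)=0$ if $s\in S$ is nilpotent and $f(s)=1$ otherwise. Since $(st)^{n+1}=s(ts)^nt$, we have $f(st)=f(ts)$. Also
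$$\operatorname{Per}(X_\varphi)=\{w: f(\varphi(w))=1\}.$$

## 2. Proof of Theorem A

Fix $k$ as in the definition, and let $R$ be the regular language of reduced words with nonzero product. We construct an unambiguous grammar for
$$P=\{w\in\Gamma^+:f([w])=1\}.$$
We first reduce $w$ from left to right, and then cancel the two ends of the result against each other. Both procedures are deterministic, so no confluence is needed. Languages are identified with their characteristic series in $\mathbb N\langle\!\langle\Gamma\rangle\!\rangle$.

Choose a morphism $\eta$ from $\Gamma^*$ onto a finite monoid $M$ such that $\eta(v)$ determines

* whether $v$ is reduced,
* whether $v\in R$, and
* the prefix and the suffix of $v$ of length $\min(|v|,k-1)$.

This is possible because only finitely many regular languages are involved. Call $m\in M$ reduced if its preimages are reduced.

### Step 1: reduction from left to right

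Consider the following algorithm. Its stack is a word over $\Gamma$, initially reduced.

* If the stack is reduced, read the next input letter and append it.
* Otherwise *merge*: take the shortest suffix $u$ with $2\le|u|\le k$ and $[u]\in\Gamma$, and replace it by the letter $[u]$.

The stack without its last letter is always reduced, so the required suffix exists.

Let $s$ be reduced, and let $v=a_1\cdots a_j$ be such that $sa_1\cdots a_{j-1}$ is reduced. Let $Y(s,v)$ be the set of inputs on which the algorithm, started at $s$, has stack $sv$ at some moment after reading the whole input, without having merged any letter of $s$. That moment is unique, because merges shorten the stack. We also put $Y(s,\varepsilon)=1$. Then
$$Y(s,a_1\cdots a_j)=Y(s,a_1)\,Y(sa_1,a_2)\cdots Y(sa_1\cdots a_{j-1},a_j)$$
as series. Indeed, cut an input from the left side at the last moments at which the stack cells $|s|+1,\dots,|s|+j$ were written. This gives a factorization as on the right. Conversely, take any such factorization $u_1\cdots u_j$. After $u_1\cdots u_i$ the algorithm reaches $sa_1\cdots a_i$, and it leaves these cells untouched until it reaches $sv$. So the cuts are the ones just described, and the factorization is unique.

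For reduced $p\in M$ and $c\in\Gamma$, let $H(p,c)$ be the finite set of words $a_1\cdots a_j$ such that

* $2\le j\le k$ and $[a_1\cdots a_j]=c$, and
* $p\,\eta(a_1\cdots a_{j-1})$ and $a_2\cdots a_j$ are reduced.

The stacks that become $sc$ in one merge not involving $s$ are exactly the $sv$ with $v\in H(\eta(s),c)$. Classifying inputs by the last operation therefore gives
$$Y(s,c)=c+\sum_{v\in H(\eta(s),c)}Y(s,v).$$
By induction on the length of the input, $Y(s,v)$ depends on $s$ only through $p=\eta(s)$. Write it as $Y_p(v)$. Thus
$$Y_p(c)=c+\sum_{v\in H(p,c)}Y_p(v),\qquad Y_p(a_1\cdots a_j)=\prod_{i=1}^{j}Y_{p\eta(a_1\cdots a_{i-1})}(a_i).\tag{2}$$

Started with the empty stack on $w\in\Gamma^+$, the algorithm ends with a reduced word $v$ such that $[v]=[w]$. Hence
$$P=\sum_{v\in\Gamma^+\text{ reduced}}f([v])\,Y_1(v).$$

### Step 2: cancelling the two ends

For $c\in\Gamma$ and $p,m\in M$ with $pm$ reduced, define
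$$V_{p,m}=\sum_{\eta(v)=m}Y_p(v),\qquad W_{c,p,m}=\sum_{\eta(v)=m}f([cv])\,Y_p(v).$$
These sums are well defined because words in $Y_p(v)$ have length at least $|v|$. Splitting off the first letter of $v$ gives
$$P=\sum_{c,m:\ \eta(c)m\text{ reduced}}Y_1(c)\,W_{c,\eta(c),m},\tag{3}$$
$$V_{p,m}=\delta_{m,1}+\sum_{a,m':\ \eta(a)m'=m}Y_p(a)\,V_{p\eta(a),m'}.\tag{4}$$

Call $(c,m)$ *active* if there are $\alpha,\beta\in\Gamma^*$ with
$$1\le|\alpha\beta|\le k-1,\qquad [\beta c\alpha]\in\Gamma,\qquad \eta^{-1}(m)\subset\alpha\Gamma^*\beta.$$
By the choice of $\eta$, the last condition holds as soon as one word of $\eta^{-1}(m)$ lies in $\alpha\Gamma^*\beta$.

For each active pair, fix one such $(\alpha,\beta)$ and put $c'=[\beta c\alpha]$. For $v=\alpha v'\beta$, the identity $f(st)=f(ts)$ gives $f([cv])=f([c'v'])$. Therefore
$$W_{c,p,m}=\sum_{m':\ \eta(\alpha)m'\eta(\beta)=m}Y_p(\alpha)\;W_{c',\,p\eta(\alpha),\,m'}\;Y_{p\eta(\alpha)m'}(\beta).\tag{5}$$

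Now suppose that $m$ is reduced and $(c,m)$ is not active. We claim that $f([cv])$ has the same value $\epsilon(c,m)$ for all $v\in\eta^{-1}(m)$.

If $|v|<k-1$, then $m$ determines $v$. If $|v|\ge k-1$, a factor of $(cv)^n$ of length at most $k$ contains at most one of the $n$ displayed letters $c$. It is therefore either a factor of $v$, or of the form $\beta c\alpha$ with $v\in\alpha\Gamma^*\beta$. Since $v$ is reduced and $(c,m)$ is not active, every $(cv)^n$ is reduced. So $[cv]^n\neq0$ if and only if $(cv)^n\in R$, and this depends only on $(\eta(c)m)^n$. This proves the claim, and for such pairs
$$W_{c,p,m}=\epsilon(c,m)\,V_{p,m}.\tag{6}$$

### Step 3: conclusion

Read (2)–(6) as a context-free grammar with variables $Y_p(c)$, $V_{p,m}$, $W_{c,p,m}$ and start symbol $P$. No $Y_p(c)$ derives the empty word, and $\alpha\beta$ is nonempty in (5). By induction on word length, the equations therefore determine all coefficients, first of the $Y$'s, then of the $V$'s, then of the $W$'s, and finally of $P$.

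The numbers of derivation trees satisfy the same recursions, so they equal these coefficients. The coefficients of $P$ are 0 or 1. Hence the grammar generates $P$ unambiguously.

Choose a morphism $\theta:\Sigma^+\to\Gamma^+$ with $[\theta(w)]=\varphi(w)$. Then $\operatorname{Per}(X_\varphi)=\theta^{-1}(P)$. By (R1), this language is unambiguous context-free and $z\zeta'/\zeta$ is algebraic. By (R2), $\zeta$ is algebraic.

If $\varphi(\Sigma)\subset\Gamma$, substitute $n_cz$ for each letter $c$. Then $P$ becomes $z\zeta'/\zeta$, and (2) becomes a polynomial system for series $y_{p,c}(z)$. Equations (4)–(6) become linear in the $V$'s and $W$'s, with determinant 1 at $y=0$. Cramer's rule and (3) express $z\zeta'/\zeta$ as a rational function of the $y_{p,c}$. ∎

## 3. Proof of Theorem B

The proof uses an algebraic form of Schützenberger's bisections of free monoids [Sc]. It replaces the pairs of circular codes used in [Ke, KM, BD].

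Let $S^1$ be $S$ with a new identity adjoined. In the algebra $\mathbb Q[S^1]$, treat the zero of $S$ as an ordinary basis element. Put $f(1)=1$ and extend $f$ linearly and coefficientwise to $\mathbb Q[S^1][[z]]$. It still satisfies $f(xy)=f(yx)$.

For a series $U$ without constant term, put $\ell(U)=\sum_{n\ge1}f(U^n)/n$. The trace property gives
$$\ell(U)'=f\bigl(U'(1-U)^{-1}\bigr)=-f(F'F^{-1}),\qquad F=1-U.$$
If $F=F_1F_2$ with both factors invertible, it also gives $f(F'F^{-1})=f(F_1'F_1^{-1})+f(F_2'F_2^{-1})$. Now set
$$T=\sum_{c\in\Gamma}n_cz\,c,\qquad U_A=\sum_{a\in A}g_a\,a,\qquad U_B=\sum_{b\in B}g_b\,b .$$
The equations for the $g_c$, which determine them degree by degree, say that $U_A+U_B=T+U_AU_B$. Equivalently,
$$1-T=(1-U_A)(1-U_B).$$
Comparing derivatives and constant terms, we obtain
$$\log\zeta_{X_\varphi}=\ell(T)=\ell(U_A)+\ell(U_B).$$
Thus $\zeta_{X_\varphi}=Z_A(g)Z_B(g)$, where
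$$Z_C(x)=\exp\sum_{w\in C^+}f([w])\frac{x^w}{|w|}.$$
This is the multivariate zeta function of the sofic shift presented by the graph chosen for $C$. It is ℕ-rational by (R3). The $g_c$ are ℕ-algebraic without constant term, so $\zeta_{X_\varphi}$ is ℕ-algebraic.

It remains to apply the Manning–Bowen formula, whose short proof we recall. For $w\in C^+$, the product $\mu(w)$ is the matrix of a partial map on the vertices. If $[w]$ is nilpotent, so is $\mu(w)$, and $\det(I-\mu(w))=1$. Otherwise the partial map has a cycle, and $\det(I-\mu(w))=0$. Hence
$$f([w])=1-\det(I-\mu(w))=\sum_{j\ge1}(-1)^{j-1}\operatorname{tr}\Lambda^j\mu(w).$$
Since $\Lambda^j$ is multiplicative, the identity $\operatorname{tr}\log=\log\det$ gives
$$Z_C(x)=\prod_{j\ge1}\det\Bigl(I-\sum_{c\in C}x_c\Lambda^j\mu(c)\Bigr)^{(-1)^j}.\qquad∎$$

**Recovering (1).** In the graph inverse semigroup,
$$e^-=P_{s(e)}e^-P_{r(e)},\qquad e^+=P_{r(e)}e^+P_{s(e)},\qquad e^-d^+=\delta_{e,d}P_{s(e)}.$$
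Take $A=\{e^-\}\cup\{P_v\}\cup\{0\}$ and $B=\{e^+\}$. A word of $B^*A^*$ has nonzero product exactly when it avoids $0$ and consecutive letters have matching vertices. So the pair is split. Writing $g_v$ for $g_{P_v}$, we get
$$g_{e^-}=z,\qquad g_{e^+}=\frac{z}{1-g_{r(e)}},\qquad g_v=\sum_{s(e)=v}z\,g_{e^+}.$$
For $A$, use the graph $G$ with a loop labelled $P_v$ added at each vertex $v$. For $B$, use the reverse of $G$. Every $\mu(c)$ has rank at most one, so only $j=1$ contributes. The two determinants are those in (1).

## 4. Proof of Theorem C

### Part 1

Every visibly pushdown language is an operator precedence language [CM]. Every operator precedence language is accepted by a deterministic automaton of the following kind [LMPP].

Each pair $(a,b)\in\Sigma^2$ satisfies at most one of three relations $a\lessdot b$, $a\doteq b$, $a\gtrdot b$. There is a finite state set $Q$. The stack entries lie in $\Sigma\times Q$, and the stack is initially empty. Let $q$ be the current state, $b$ the next input letter, and $a$ the letter of the top entry.

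* If the stack is empty or $a\lessdot b$, the automaton reads $b$ and pushes $(b,q)$.
* If $a\doteq b$, it reads $b$ and replaces the letter of the top entry by $b$.
* If $a\gtrdot b$, or the input is exhausted, it pops the top entry without reading.
* If $a$ and $b$ are unrelated, it rejects.

In each of the first two moves, the new state is a function of $(q,b)$. In a pop, it is $\delta(q,r)$, where $r$ is the state in the popped entry. After adding a sink state, these functions are total. A word is accepted if the run ends with empty stack in a final state.

Suppose such an automaton accepts $L=\mathcal L(X)$.

*The semigroup.* Multiply words of length at least two by overlapping one letter: $ua\circ av=uav$, and $ua\circ bv=0$ for letters $a\ne b$. Identify all words outside $L$ with $0$. Identify $w,w'\in L$ if they have the same first letter, the same last letter, and $xwy\in L\Leftrightarrow xw'y\in L$ for all words $x,y$. These identifications form a congruence; let $S$ be the quotient. Let $\varphi$ send each two-letter word to its class. Then $X_\varphi$ is the 2-block presentation of $X$.

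*The generators.* Call a word $aub$, with $a,b\in\Sigma$ and $u\in\Sigma^*$, a *piece* if the following holds. Start the automaton with a top entry whose letter is $a$, and with remaining input beginning with $ub$. Then it reaches a moment at which it has read exactly $u$, and that entry has not been popped and is on top.

Let $a'$ be the letter of the entry at that moment, and let $\tau:Q\to Q$ be the change of state up to that moment. The kind of each move depends only on letters. So the property of being a piece, the letter $a'$ and the map $\tau$ depend only on the word $aub$.

In any run, just after $a$ is read, the top entry has letter $a$. Hence two pieces with the same data $(a,a',b,\tau)$ are interchangeable in every input word. Pieces therefore represent only finitely many elements of $S$.

Call a piece *opening* if $a'\lessdot b$ or $a'\doteq b$, and *closing* if $a'\gtrdot b$. Any other piece represents $0$. Let $A$ consist of $0$ and the classes of opening pieces. Let $B$ consist of the classes of closing pieces that are not in $A$. Every two-letter word is a piece, so $\Gamma=A\sqcup B$ contains $\varphi(\Sigma^2)$ and generates $S$.

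*The inclusion $AB\subset\Gamma$.* Products that are not trivially zero come from an opening piece $aub$ and a closing piece $bvc$. After $u$, the automaton reads $b$ and then $v$, and reaches a top entry with letter $b'\gtrdot c$. If $b$ was read by a replacement, this is the original entry. If $b$ was pushed, this entry is now popped, which exposes the original entry. In both cases $aubvc$ is a piece.

*Regularity.* Represent the elements of $B$ by closing pieces and the nonzero elements of $A$ by opening pieces. A word of $B^*A^*$ has nonzero product exactly when it avoids $0$, consecutive pieces overlap correctly, and the resulting word over $\Sigma$ is accepted.

The run on that word first pushes one letter. At the end of each closing piece it pops the only entry and pushes the last letter of the piece. So the stack has height one between closing pieces. Each opening piece pops none of the entries present when it begins, and ends with a push or a replacement. Finally all entries are popped. The effect of this on the state is the composite of the maps $\delta(\cdot,r)$ over the states $r$ stored in the stack.

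A finite automaton reading the pieces can keep track of the current state, the last letter, and this composite map $Q\to Q$. It can therefore decide acceptance. Thus $(S,\Gamma)$ is split. ∎

### Part 2

A monadic rewriting system has rules $l\to r$ with $|r|\le1$ and $|l|>|r|$; see [BO]. Let $\Gamma\subset N/J$ consist of $0$, $1$ and the irreducible letters outside $J$. Let $k\ge2$ bound the lengths of the left sides.

A reduced word of length at least two contains neither $0$ nor $1$, and contains no left side of a rule. It is thus a normal form. Its product is nonzero exactly when it is not a normal form of an element of $J$, which is a regular condition. ∎

### Follower sets

For $x\in X$, let $F(x_{\le i})$ be the set of right-infinite sequences that can follow the ray $x_{(-\infty,i]}$ in $X$. Let $F_n(x_{\le i})$ be the set of their prefixes of length $n$, and let $N_X(n)$ be the number of distinct sets $F_n$.

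**Lemma.** *Let $\Phi:X\to X'$ be a conjugacy such that $\Phi$ and $\Phi^{-1}$ have coding radius $\rho$, and let $y=\Phi(x)$. Given the block $x_{[-4\rho,0]}$, the set $F(y_{\le-\rho})$ determines $F(x_{\le0})$, and $F_{n+2\rho}(y_{\le-\rho})$ determines $F_n(x_{\le0})$. In particular, $N_X(n)\le|\Sigma|^{4\rho+1}N_{X'}(n+2\rho)$.*

*Proof.* A point $x'=\Phi^{-1}(y')$ agrees with $x$ on $(-\infty,0]$ if and only if $y'$ agrees with $y$ on $(-\infty,-\rho]$ and $x'$ agrees with $x$ on $[-2\rho,0]$. The block $x'_{[-2\rho,n]}$ is a function of $y'_{[-3\rho,n+\rho]}$, and $y_{[-3\rho,-\rho]}$ is a function of $x_{[-4\rho,0]}$. ∎

### Part 3

Let $E_1\subset\{a,b,\bar a,\bar b\}^{\mathbb Z}$ be the shift defined by the monoid with zero with relations
$$a\bar a=b\bar b=1,\qquad a\bar b=\bar b,\qquad b\bar a=0.$$
Thus $\bar b$ closes a bracket $b$ together with all brackets $a$ still open inside it. The left sides do not overlap, so the nonzero elements have unique normal forms, namely the words of $\{\bar a,\bar b\}^*\{a,b\}^*$.

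Every nonzero word $w$ extends to the point ${}^\infty\bar a\,w\,a^\infty$. So $\mathcal L(E_1)$ is the set of nonzero words. It is accepted by the one-state operator precedence automaton in which

* $a\doteq\bar a$, $b\doteq\bar b$ and $a\gtrdot\bar b$, while $(b,\bar a)$ is unrelated;
* $x\lessdot y$ for $x,y\in\{a,b\}$;
* $\bar a\gtrdot y$ and $\bar b\gtrdot y$ for every letter $y$.

We use the counting argument familiar from real-time languages [Ro]. The language of a sofic-Dyck shift $X'$ is accepted by a deterministic visibly pushdown automaton [AM], which pops at most one symbol per letter. The admissible continuations of length $n$ of a word thus depend only on the state and the top $n$ stack symbols. By compactness, the set $F_n$ of a ray is the set of such continuations of any sufficiently long suffix of the ray. Hence $N_{X'}(n)$ grows at most exponentially. By the Lemma, the same holds for every shift conjugate to $X'$.

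In $E_1$, consider the rays ${}^\infty a\,ba^{i_n}\cdots ba^{i_1}$ with $0\le i_1,\dots,i_n<n$. For $1\le s\le n$ and $m\le n$, such a ray can be followed by $\bar b^{\,s-1}\bar a^{\,m}$ exactly when $m\le i_s$. So $N_{E_1}(2n)\ge n^n$, and $E_1$ is not conjugate to a sofic-Dyck shift. ∎

For this example, Theorem B with $A=\{a,b,1,0\}$ and $B=\{\bar a,\bar b\}$ gives
$$\zeta_{E_1}(z)=\frac{z}{(1-2z-g)(z-g)},\qquad g=\frac{z^2}{1-g}+\frac{z^2}{1-z-g},\qquad g(0)=0.$$
The resulting values $\Pi_1,\Pi_2,\Pi_3=4,14,52$ agree with a direct count.

### Part 4

Let $N=\langle a,\bar a,\#\mid a\bar a=\bar aa=1\rangle$, and let $J$ be the ideal of elements whose normal form contains $\#\#$. Part 2 applies. The resulting shift $E_2$ forbids the words $\#u\#$ in which $u\in\{a,\bar a\}^*$ has equally many letters $a$ and $\bar a$.

Suppose $\Phi:E_2\to X_\varphi$ is a conjugacy, with $(S,\Gamma)$ split and $\varphi(\Sigma)\subset\Gamma$. It maps the constant sequence with letter $a$ to a constant sequence, with letter $c$ say. Reversing time preserves $E_2$, replaces $S$ by its opposite, and interchanges $A$ and $B$. So we may assume $\varphi(c)\in B$.

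The ray ${}^\infty a\#a^m$ can be followed by $\bar a^n\#a^\infty$ exactly when $n\neq m$. These rays therefore have distinct follower sets. By the Lemma, there is a fixed word $u$ such that the rays ${}^\infty c\,u\,c^m$ of $X_\varphi$ have infinitely many follower sets.

Replacing a factor in $AB$ by its product never increases the number of letters from $A$. Hence $\varphi(c^luc^m)=[\beta\alpha]$ for some $\beta\in B^*$ and $\alpha\in A^*$ with $|\alpha|\le|u|$. Fix a deterministic finite automaton for the nonzero words of $B^*A^*$.

For any word $v$, we can reduce $\alpha$ followed by the images of the letters of $v$ to a word of $B^*A^*$. Putting $\beta$ in front gives again a word of $B^*A^*$. So the set
$$K_{l,m}=\{v:\varphi(c^luc^mv)\ne0\}$$
depends only on $\alpha$ and on the state reached by $\beta$. There are thus finitely many sets $K_{l,m}$, and finitely many intersections $\bigcap_lK_{l,m}$. But this intersection determines the follower set of ${}^\infty c\,u\,c^m$, a contradiction. ∎

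## 5. Proof of Theorem D

Write $g_K(z)$ for the generating function of a language $K$.

**Proposition.** *From deterministic context-free languages $K_1,K_2\subset\Delta^*$ one can effectively construct a mixing subshift $X$ with deterministic context-free language such that $\zeta_X(z)/(1-z\,g_{K_1\cap K_2}(z))$ is a nonzero algebraic series.*

*Proof.* Add two letters $\#$ and $\diamond$ to $\Delta$. Define $X$ by forbidding the words
$$\#u_1\#u_2\#\cdots\#u_n\#\qquad(n\ge2,\quad u_i\in\Delta^*,\quad u_1\notin K_1,\quad u_n\notin K_2).$$
Let $L$ be the set of words without a forbidden factor. If $u,v\in L$, then ${}^\infty\!\diamond\,u\diamond^nv\,\diamond^\infty\in X$ for every $n\ge1$. So $L=\mathcal L(X)$ and $X$ is mixing.

Call a word of $\Delta^*$ enclosed between two letters $\#$ a *block*. A deterministic pushdown automaton recognizes $L$ in two phases.

* In phase 1, it tests each block for membership in $K_1$. After the first failure it enters phase 2.
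* In phase 2, it tests each block for membership in $K_2$, and rejects after a failure.

The letter $\diamond$ returns it to its initial state. Each test runs above a fresh bottom marker. It uses an automaton for $K_i$ normalized in the standard way to read its whole input and answer at an end marker [HU, Chapter 10]. By (R1), $g_{K_1}$, $g_{K_2}$ and $g_{L_0}$ are algebraic, where $L_0$ is the set of words of $L$ without $\diamond$.

If a marker letter does not occur in a language $K$, the periodic concatenations of words of $K$ separated by that marker have zeta function $1/(1-zg_K)$. This is the formula for a circular code [KM, Corollary 2.2]. The periodic points of $X$ fall into three classes.

* Those containing $\diamond$ contribute $1/(1-zg_{L_0})$.
* Those containing neither $\diamond$ nor $\#$ contribute $1/(1-|\Delta|z)$.
* A periodic sequence containing $\#$ but not $\diamond$ lies in $X$ exactly when all its blocks lie in $K_1$ or all its blocks lie in $K_2$. Indeed, if both kinds of failure occur, then by periodicity they occur in the forbidden order.

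Inclusion–exclusion in the third class gives
$$\zeta_X(z)=\frac{1-z\,g_{K_1\cap K_2}}{(1-zg_{K_1})(1-zg_{K_2})(1-|\Delta|z)(1-zg_{L_0})}.\qquad∎$$

Now take
$$K_1=\{a^nb^n:n\ge1\}^+,\qquad K_2=a\,\{b^na^{2n}:n\ge1\}^*\,b^+.$$
Both are deterministic context-free. Their intersection consists of the words $ab\,a^2b^2\,a^4b^4\cdots a^{2^m}b^{2^m}$ with $m\ge0$. Hence
$$z^2g_{K_1\cap K_2}(z)=\sum_{j\ge2}z^{2^j}.$$
This series is transcendental, since the unit circle is its natural boundary. It also satisfies no algebraic differential equation [Mah]. The differentially algebraic Laurent series form a field containing the algebraic ones. By the Proposition, $\zeta_X$ satisfies no algebraic differential equation.

For undecidability, take a deterministic Turing machine. One can construct deterministic context-free languages $H_1,H_2$ whose intersection is the set of encodings of its halting computations on empty input [HU, Chapters 8 and 10]. This set has one element if the machine halts, and none otherwise.

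Apply the Proposition to $H_1eK_1$ and $H_2eK_2$, where $e$ is a new letter. If the machine does not halt, their intersection is empty. If it halts, the intersection has generating function $z^dg_{K_1\cap K_2}$ for some $d$. So the zeta function is algebraic exactly when the machine does not halt. ∎

## 6. Proof of Theorem E

Take a grammar in Chomsky normal form for $L\setminus\{\varepsilon\}$ in which every variable occurs in the derivation of some word. For a variable $\xi$, put
$$U_\xi=\{u\in\Sigma^*:\ \xi\Rightarrow^*u\,\xi\,v\text{ for some }v\in\Sigma^*\},$$
$$U'_\xi=\{v\in\Sigma^*:\ \xi\Rightarrow^*u\,\xi\,v\text{ for some }u\in\Sigma^*\}.$$
These sets form a finite family $\mathcal U$ of submonoids of $\Sigma^*$. Each lies in $L$, because $L$ is closed under taking factors. Each is closed under powers, so its nonempty words lie in $\operatorname{Per}(X)$. Thus, for $U\in\mathcal U$ and $n\ge1$,
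$$|U\cap\Sigma^n|\le\Pi_n(X)\le|\mathcal L(X)\cap\Sigma^n|\le|L\cap\Sigma^n|.\tag{7}$$

We claim that there is $d$ such that every word of $L$ is a product of at most $d$ factors, each a letter or an element of some $U\in\mathcal U$.

Use induction on the number $j$ of distinct variables in a derivation tree. Let $\xi$ label the root, and choose a node labelled $\xi$ with no proper descendant labelled $\xi$. The derived word is $uwv$, where $u\in U_\xi$, $v\in U'_\xi$, and $w$ is derived from the chosen node. Either $w$ is a letter, or it is a product of two words whose trees each use at most $j-1$ variables. So the bounds $d_1=3$ and $d_j=2d_{j-1}+2$ suffice. This proves the claim.

Put
$$\lambda=\max_{U\in\mathcal U}\ \sup_{n\ge1}|U\cap\Sigma^n|^{1/n}.$$
Since $L$ is infinite, the claim shows that some $U$ is nontrivial, so $\lambda\ge1$. Counting the possible lengths and kinds of the factors gives $|L\cap\Sigma^n|\le C(n+1)^d\lambda^n$ for some constant $C$.

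Choose $U$ attaining the maximum, and let $u_n=|U\cap\Sigma^n|$. Then $u_{m+n}\ge u_mu_n$. Let $p=\gcd\{n\ge1:u_n>0\}$. Then $u_{pn}>0$ for all large $n$, and Fekete's lemma gives $u_{pn}^{1/(pn)}\to\lambda$. By (7),
$$\lim_{n\to\infty}\frac1{pn}\log\Pi_{pn}(X)=\log\lambda=h(X).$$

Together with (7), this shows that $\log\zeta_X$ has radius of convergence $1/\lambda$. Its exponential $\zeta_X$ converges in the same disc. The coefficients of $\zeta_X$ dominate the nonnegative coefficients of $\log\zeta_X$, so the two radii are equal. ∎

## References

[AM] R. Alur, P. Madhusudan, *Visibly pushdown languages*, STOC 2004, 202–211.

[BBD] M.-P. Béal, M. Blockelet, C. Dima, *Sofic-Dyck shifts*, Theoret. Comput. Sci. 609 (2016), 226–244.

[BD] M.-P. Béal, C. Dima, *ℕ-algebraicity of zeta functions of sofic-Dyck shifts*, arXiv:1501.05843.

[BH1] M.-P. Béal, P. Heller, *Generalized Dyck shifts*, CSR 2017.

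[BH2] M.-P. Béal, P. Heller, *Shifts of k-nested sequences*, Theoret. Comput. Sci. 658 (2017).

[BO] R. Book, F. Otto, *String-Rewriting Systems*, Springer, 1993.

[CM] S. Crespi Reghizzi, D. Mandrioli, *Operator precedence and the visibly pushdown property*, J. Comput. System Sci. 78 (2012), 1837–1867.

[CS] N. Chomsky, M.-P. Schützenberger, *The algebraic theory of context-free languages*, in Computer Programming and Formal Systems, North-Holland, 1963.

[Fl] R. Floyd, *Syntactic analysis and operator precedence*, J. ACM 10 (1963), 316–333.

[GU] S. Ginsburg, J. Ullian, *Preservation of unambiguity and inherent ambiguity in context-free languages*, J. ACM 13 (1966), 364–368.

[HKMS] T. Henzinger, P. Kebis, N. Mazzocchi, N. E. Saraç, *Regular methods for operator precedence languages*, arXiv:2305.03447.

[HU] J. Hopcroft, J. Ullman, *Introduction to Automata Theory, Languages, and Computation*, Addison-Wesley, 1979.

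[IK] K. Inoue, W. Krieger, *Subshifts from sofic shifts and Dyck shifts, zeta functions and topological entropy*, arXiv:1001.1839.

[Ke] G. Keller, *Circular codes, loop counting, and zeta-functions*, J. Combin. Theory Ser. A 56 (1991), 75–83.

[KM] W. Krieger, K. Matsumoto, *Zeta functions and topological entropy of the Markov-Dyck shifts*, arXiv:0706.3262.

[KR] C. Kassel, C. Reutenauer, *Algebraicity of the zeta function associated to a matrix over a free group algebra*, Algebra Number Theory 8 (2014), 497–511; arXiv:1303.3481.

[LMPP] V. Lonati, D. Mandrioli, F. Panella, M. Pradella, *Operator precedence languages: their automata-theoretic and logic characterization*, SIAM J. Comput. 44 (2015), 1026–1088.

[Ma] K. Matsumoto, *On the Markov-Dyck shifts of vertex type*, arXiv:1405.6443.

[Mah] K. Mahler, *Arithmetische Eigenschaften einer Klasse transzendental-transzendenter Funktionen*, Math. Z. 32 (1930), 545–585.

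[Re] C. Reutenauer, *ℕ-rationality of zeta functions*, Adv. Appl. Math. 18 (1997), 1–17.

[Ro] A. Rosenberg, *Real-time definable languages*, J. ACM 14 (1967), 645–662.

[Sc] M.-P. Schützenberger, *On a factorisation of free monoids*, Proc. Amer. Math. Soc. 16 (1965), 21–24.

[We] B. Weiss, *Subshifts of finite type and sofic systems*, Monatsh. Math. 77 (1973), 462–474.
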